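\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\T}{\mathcal{T}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\lp}{\lambda^{(p)}}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bw}{\mathbf{w}}

\begin{document}

\title{Majorization and the $p$-spectral radius of colored uniform hypergraphs\thanks{\textbf{AMS MSC:} 05C65; 05C35.}
\thanks{\textbf{Keywords:} \textit{uniform hypergraph; $p$-spectral radius; coloring; majorization.}}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Color the vertices of an $r$-graph with $k$ colors. The pattern of an edge is the $k$-vector counting its vertices of each color. Let $\T$ be a set of patterns that is closed downwards under majorization, and let $K_\T(\bn)$ consist of all $r$-sets with pattern in $\T$, the class sizes being $\bn=(n_1,\ldots,n_k)$. For every $p>1$ the $p$-spectral radius $\lp$ has the following properties.

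(I) If $\bn$ majorizes $\bn'$, then
\[
\lp(K_\T(\bn))<\lp(K_\T(\bn')),
\]
unless the two graphs are isomorphic. This holds for no other sets of patterns.

(II) Among the $r$-graphs of order $n$ that can be colored with all edge patterns in $\T$, the balanced complete one is the unique graph of maximum $p$-spectral radius.

Both statements hold for $p=1$ too, except in the $k$-partite case. We also give a sharp explicit bound. Two particular choices of $\T$ in (II) yield the theorem of Kang, Nikiforov and Yuan on $k$-partite graphs and their conjecture on $k$-chromatic graphs, which was recently proved by Liu and Luo.
\end{abstract}

\section{Introduction}

This paper determines how the $p$-spectral radius of a colored uniform hypergraph responds when its color classes are made more nearly equal.

Fix integers $r\geq2$ and $k\geq2$. If $G$ is an $r$-graph with vertex set $[n]$ and $p\geq1$ is real, its \emph{polynomial form} and its \emph{$p$-spectral radius} are
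\[
P_G(\bx)=r!\sum_{e\in E(G)}\ \prod_{v\in e}x_v,\qquad \lp(G)=\max_{|\bx|_p=1}P_G(\bx).
\]
This parameter is due to Keevash, Lenz and Mubayi \cite{KLM}. Up to normalization, it is the Lagrangian for $p=1$, the spectral radius for $p=r$, and the number of edges in the limit $p\to\infty$.

An $r$-graph is \emph{$k$-partite} if it has a vertex coloring with $k$ colors in which no edge repeats a color, and \emph{$k$-chromatic} if it has one in which no edge is monochromatic. Taking color classes of size $\lfloor n/k\rfloor$ or $\lceil n/k\rceil$ and all permitted edges, we get the graphs $T_k^r(n)$ and $Q_k^r(n)$, respectively.\medskip

Kang, Nikiforov and Yuan \cite{KNY} proved that for $p>1$ and $k\geq r$ the graph $T_k^r(n)$ is the only maximizer of $\lp$ among the $k$-partite $r$-graphs of order $n$. Extending a result of Mubayi and Talbot \cite{MT} on Lagrangians, they proved the same for $Q_k^3(n)$ among the $k$-chromatic $3$-graphs, for all $p\geq1$. They conjectured that $Q_k^r(n)$ is the only maximizer also for $r\geq4$, and that for $n>(r-1)k$,
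\begin{equation}
\lp(Q_k^r(n))\leq r!\left(\binom nr-k\binom{n/k}r\right)n^{-r/p},\label{LL}
\end{equation}
with equality only if $k\mid n$. Zheng, Li and Su \cite{ZLS} obtained an asymptotic form of the first conjecture for $p>1$, and then Liu and Luo \cite{LL} proved both conjectures in full.

These results concern the most restrictive and the least restrictive way of coloring a hypergraph, and they single out one extremal graph. We go further in both respects. We treat all the intermediate colorings defined below, and we compare any two vectors of class sizes that are related by majorization.\medskip

For real vectors $\mathbf{u}$ and $\mathbf{v}$ of equal length and equal sum, we write $\mathbf{u}\prec\mathbf{v}$, and say that $\mathbf{v}$ \emph{majorizes} $\mathbf{u}$, if for each $j$ the sum of the $j$ largest entries of $\mathbf{u}$ does not exceed that of $\mathbf{v}$. A \emph{pattern} is a vector of $k$ nonnegative integers with sum $r$. A nonempty set $\T$ of patterns is an \emph{ideal} if it contains every pattern majorized by one of its members. In particular, ideals are invariant under permutations of the coordinates. The \emph{height} of $\T$ is the largest entry occurring in its members.

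Given a partition of the vertices into classes $V_1,\ldots,V_k$, some of which may be empty, the pattern of an $r$-set $e$ is $(|e\cap V_1|,\ldots,|e\cap V_k|)$. An $r$-graph is \emph{$\T$-colorable} if for some partition all its edges have patterns in $\T$; for colorings with prescribed patterns see \cite{CLZ}. If $\bn=(n_1,\ldots,n_k)$ and $|V_j|=n_j$, we write $K_\T(\bn)$ for the graph of all $r$-sets with pattern in $\T$. When every $n_j$ is $\lfloor n/k\rfloor$ or $\lceil n/k\rceil$, we denote this graph by $B_\T(n)$.

For example, the patterns with all entries at most $h$ form an ideal whenever $hk\geq r$. Here $h=1$ gives the $k$-partite graphs and $h=r-1$ the $k$-chromatic ones. For $2\leq c\leq\min\{k,r\}$, the patterns with at least $c$ nonzero entries form another ideal, which describes the $c$-strong colorings of \cite{BWY}.\medskip

Our first theorem underlies the others, and does not involve $p$ at all.

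\begin{theorem}\label{t1}
Let $\bn'\prec\bn$ be $k$-vectors of nonnegative integers with sum $n$. For every nonnegative $n$-vector $\bx$ there is a vector $\bx'\prec\bx$ such that
\[
P_{K_\T(\bn)}(\bx)\leq P_{K_\T(\bn')}(\bx')
\]
simultaneously for all $r$ and all ideals $\T$.
\end{theorem}

Since $\bx'\prec\bx$ implies $|\bx'|_p\leq|\bx|_p$, it follows that for every $p\geq1$,
\begin{equation}
\lp(K_\T(\bn))\leq\lp(K_\T(\bn'))\quad\text{whenever }\bn'\prec\bn.\label{mono}
\end{equation}
The same is true if the $l^p$ norm is replaced by any norm invariant under permutations and sign changes. No hypothesis weaker than being an ideal will do. Indeed, for any set $\T$ of patterns and any pattern $\tau$, the graph $K_\T(\tau)$ has an edge precisely when $\tau\in\T$. Thus \emph{a nonempty set of patterns satisfies \eqref{mono} if and only if it is an ideal.}

The next theorem shows that equality in \eqref{mono} occurs only for the trivial reason.

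\begin{theorem}\label{t2}
Let $\T$ be an ideal of height $h$, and let $p\geq1$, with $(p,h)\neq(1,1)$. If $\bn'\prec\bn$ are $k$-vectors of nonnegative integers, then
\[
\lp(K_\T(\bn))<\lp(K_\T(\bn')),
\]
unless $K_\T(\bn)\cong K_\T(\bn')$.
\end{theorem}

The case $p=h=1$ has to be excluded, because all complete $k$-partite $r$-graphs with nonempty parts have the same Lagrangian \cite[Theorem 1]{KNY}. For $r=p=2$ the monotonicity is well known, see, e.g., \cite{SGR}. The analog of \eqref{mono} for the number of edges is an instance of the preservation principle for Schur-concave functions of Proschan and Sethuraman \cite{PS}.

Theorem \ref{t2} solves the extremal problem for every ideal and every order.

\begin{theorem}\label{t3}
Let $\T$ be an ideal of height $h$, and let $p\geq1$, with $(p,h)\neq(1,1)$. If $G$ is a $\T$-colorable $r$-graph of order $n$, then
\[
\lp(G)<\lp(B_\T(n)),
\]
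unless $G\cong B_\T(n)$.
\end{theorem}

The extremal theorems of \cite{KNY} and \cite{LL} are the cases $h=1$ and $h=r-1$; our proof does not use them. We supplement Theorem \ref{t3} by a bound in closed form. The only ideal of height $r$ is the set of all patterns, which imposes no restriction, so we leave it aside.

\begin{theorem}\label{t4}
Let $\T$ be an ideal of height $h<r$, and let $p\geq1$, with $(p,h)\neq(1,1)$. If $G$ is a $\T$-colorable $r$-graph of order $n\geq hk$, then
\[
\lp(G)\leq r!\,n^{-r/p}\sum_{\tau\in\T}\ \prod_{j=1}^k\binom{n/k}{\tau_j}.
\]
Equality holds if and only if $k\mid n$ and $G\cong B_\T(n)$.
\end{theorem}

For $h=r-1$, Vandermonde's identity turns this bound into \eqref{LL}. Some condition on $n$ is needed, as \eqref{LL} fails for $r=4$, $k=3$, $n=5$. We do not know whether $n\geq(h-1)k$ is always enough.

The proofs move one vertex from a larger class to a smaller one, and then either spread the weight of these two classes evenly or let each class keep its total weight. Such reweightings go back to \cite{KNY}, and variants of them are combined with majorization in \cite{LL}. The new ingredient is Proposition \ref{core}. It uses a differential identity to compare all the relevant truncations of two generating functions at once, and it requires no information about eigenvectors.

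\section{Proofs}

We use two standard facts about majorization, see \cite{MOA}. First, $\mathbf{u}\prec\mathbf{v}$ if and only if $\sum\varphi(u_i)\leq\sum\varphi(v_i)$ for all convex $\varphi:\mathbb{R}\to\mathbb{R}$. Second, if $\bn'\prec\bn$ are integer vectors, then a permutation of $\bn'$ can be reached from $\bn$ by finitely many \emph{transfers}, each replacing two entries $a$ and $b\geq a+2$ by $a+1$ and $b-1$.

Write $S_i$ for the $i$th elementary symmetric polynomial. If $z_1,\ldots,z_N\geq0$ have mean $\mu$, Maclaurin's inequality gives $S_i(z_1,\ldots,z_N)\leq\binom Ni\mu^i$. It is strict when $2\leq i\leq N$ and the $z_j$ are not all equal.

By an \emph{eigenvector} to $\lp(G)$ we mean a nonnegative vector $\bx$ with $|\bx|_p=1$ and $P_G(\bx)=\lp(G)$. One always exists.

\begin{lemma}\label{avg}
Let $K=K_\T(\bn)$, let $\bx$ be nonnegative, and let $\bar\bx$ arise from $\bx$ by replacing the entries in $V_j$ with their mean. Then $\bar\bx\prec\bx$ and $P_K(\bar\bx)\geq P_K(\bx)$. The inequality is strict if $\bx$ is not constant on $V_j$ and there is an edge $e$ such that $|e\cap V_j|\geq2$ and $\bx$ is positive on $e\setminus V_j$.
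\end{lemma}

\begin{proof}
Jensen's inequality gives $\bar\bx\prec\bx$. As a function of the entries in $V_j$, the form $P_K$ is a nonnegative combination of the polynomials $S_i$. An edge $e$ as above makes the coefficient of $S_{|e\cap V_j|}$ positive. Now apply Maclaurin's inequality.
\end{proof}

For an ideal $\T$ of height $h$ and real $k$-vectors $\ba$ and $\bw\geq0$, put
\[
F(\ba,\bw)=\sum_{\tau\in\T}\ \prod_{j=1}^k\binom{a_j}{\tau_j}w_j^{\tau_j}.
\]
If $\bx$ equals $w_j$ on $V_j$ for each $j$, then $P_{K_\T(\bn)}(\bx)=r!F(\bn,\bw)$.

To isolate two classes we need some notation. For a formal power series $f=\sum f_{i,j}s^it^j$ and integers $m,\alpha,\beta$, let
\[
[f]_m^{\alpha,\beta}=\sum\left\{f_{i,j}:\ i+j=m,\ 0\leq i\leq\alpha,\ 0\leq j\leq\beta\right\}.
\]
This sum is zero if $m>\alpha+\beta$ or if one of $m,\alpha,\beta$ is negative.

Let $\sigma=(\sigma_3,\ldots,\sigma_k)$ range over the vectors obtained from members of $\T$ by deleting the first two entries. Set $m_\sigma=r-\sigma_3-\cdots-\sigma_k$, and let $\alpha_\sigma\leq h$ be the largest $i$ such that $(i,m_\sigma-i,\sigma)\in\T$. As $\T$ is an ideal, a pattern $(i,j,\sigma)$ belongs to $\T$ exactly when $i,j\leq\alpha_\sigma$. Hence
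\begin{equation}
F(\ba,\bw)=\sum_\sigma c_\sigma\left[(1+w_1s)^{a_1}(1+w_2t)^{a_2}\right]_{m_\sigma}^{\alpha_\sigma,\alpha_\sigma},\qquad
c_\sigma=\prod_{j=3}^k\binom{a_j}{\sigma_j}w_j^{\sigma_j}.\label{dec}
\end{equation}
Here $c_\sigma\geq0$ if the $a_j$ are nonnegative integers, and also if they are reals not less than $h$. For $k=2$ there is a single term, with $c_\sigma=1$.

\subsection{Proof of Theorem \ref{t1}}

Only sums with $\alpha=\beta$ appear in \eqref{dec}, but our induction also needs those with $\beta<\alpha$. For $\ell\in\{1,2,\ldots\}\cup\{\infty\}$, let $\C_\ell$ be the set of series $f$ such that
\[
[f]_m^{\alpha,\beta}\geq0\quad\text{for all integers $m$ and }\beta\leq\alpha\leq\ell.
\]
This is a convex cone, and it contains every $f$ with $f_{i,j}\geq0$ for $i,j\leq\ell$. By inclusion and exclusion, every series $f$ satisfies
\begin{equation}
[f]_m^{\alpha-1,\alpha}+[f]_m^{\alpha,\alpha-1}=[f]_m^{\alpha,\alpha}+[f]_m^{\alpha-1,\alpha-1}\quad\text{for }m<2\alpha.\label{ie}
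\end{equation}

\begin{proposition}\label{cone}
(I) If $f\in\C_\ell$, then $stf\in\C_\ell$ and $(s+t)f\in\C_\ell$.

(II) Let $x,y>0$, $0\leq a\leq b$ and $ax\leq by$. Suppose that $a$ and $b$ are integers, or that $a\geq\ell-1$. Then $g=(1+xs)^a(1+yt)^b$ satisfies $g_{i,j}\geq0$ for $i,j\leq\ell$, and $(s-t)g\in\C_\ell$.

(III) If in addition $x=y$, $a<b$, $\alpha\leq\min\{a,\ell\}$ and $\alpha<m\leq2\alpha$, then $[(s-t)g]_m^{\alpha,\alpha}>0$.
\end{proposition}

\begin{proof}
It is enough to consider $0\leq\beta\leq\alpha\leq\ell$ and $m\leq\alpha+\beta$. We have
\[
[stf]_m^{\alpha,\beta}=[f]_{m-2}^{\alpha-1,\beta-1},\qquad
[(s\pm t)f]_m^{\alpha,\beta}=[f]_{m-1}^{\alpha-1,\beta}\pm[f]_{m-1}^{\alpha,\beta-1}.
\]
This gives (I), with the help of \eqref{ie} when $\beta=\alpha$.

For (II), write $z_+=\max\{z,0\}$ and set
\[
\xi_i=\frac{(a-i)_+\,x}{i+1},\qquad\eta_i=\frac{(b-i)_+\,y}{i+1}.
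\]
Then $g_{i,j}=\xi_0\cdots\xi_{i-1}\,\eta_0\cdots\eta_{j-1}\geq0$ for $i,j\leq\ell$. The sequence $\xi_i$ is nonincreasing. Also $\xi_i\leq\eta_i$, since $ax(1-i/a)\leq by(1-i/b)$ for $0\leq i<a$. Let $d=\alpha+\beta-m+1\geq1$. After cancellation,
\[
[(s-t)g]_m^{\alpha,\beta}=g_{\alpha-d,\beta}-g_{\alpha,\beta-d},
\]
where coefficients with a negative index are zero. If $d>\beta$, this is nonnegative. If $d\leq\beta$, it equals
\[
g_{\alpha-d,\beta-d}\left(\eta_{\beta-d}\cdots\eta_{\beta-1}-\xi_{\alpha-d}\cdots\xi_{\alpha-1}\right),
\]
which is nonnegative because $\xi_{\alpha-i}\leq\xi_{\beta-i}\leq\eta_{\beta-i}$ for $1\leq i\leq d$. In (III) we have $1\leq d\leq\alpha=\beta$ and $0<\xi_i<\eta_i$ for $i<\alpha$, so the last expression is positive.
\end{proof}

In the next two propositions $a,b,a',b'$ are real numbers with
\[
1\leq a\leq a'\leq b'\leq b,\qquad a+b=a'+b'=N,
\]
and one of the following conditions is assumed:

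\smallskip
(A) $a$ and $b$ are integers, $a'=a+1$, and $\ell=\infty$;

(B) $\ell$ is a positive integer and $\ell\leq a$.
\smallskip

\noindent Condition (B) is needed only for Theorem \ref{t4}. Call a pair of integers $(m,\alpha)$ \emph{active} if
\[
2\leq\alpha\leq\ell\quad\text{and}\quad2\leq m\leq\min\{\alpha,a\}+\min\{\alpha,b\}.
\]

\begin{proposition}\label{core}
Let $x,y>0$ satisfy $ax+by=N$ and $ax\leq a'$. Set
\[
\Phi=(1+xs)^a(1+yt)^b,\qquad\Psi=(1+s)^{a'}(1+t)^{b'},\qquad\Delta=\Psi-\Phi.
\]

(I) We have $\Delta\in\C_\ell$.

(II) If $x\neq y$ and $(m,\alpha)$ is active, then $[\Delta]_m^{\alpha,\alpha}>0$.

(III) If $x=y$, $a<a'$, condition (B) holds, and $\ell<m\leq2\ell$, then $[\Delta]_m^{\ell,\ell}>0$.
\end{proposition}

\begin{proof}
Consider the operators
\[
M=s\partial_s+t\partial_t,\qquad L=s(a'-s\partial_s)+t(b'-t\partial_t),
\]
which act on monomials by
\[
M(s^it^j)=(i+j)s^it^j,\qquad L(s^it^j)=(a'-i)s^{i+1}t^j+(b'-j)s^it^{j+1}.
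\]
(One may think of $L$ as choosing one more vertex from two classes of sizes $a'$ and $b'$.) Since
\[
(L-M)f=s\left(a'f-(1+s)\partial_sf\right)+t\left(b'f-(1+t)\partial_tf\right),
\]
we have $L\Psi=M\Psi$. Therefore
\begin{equation}
M\Delta=L\Delta+R,\qquad\text{where }R=(L-M)\Phi.\label{pde}
\end{equation}

We first show that $R\in\C_\ell$. Put
\[
\varepsilon=a'-a=b-b',\qquad\delta=a(x-1)=b(1-y),\qquad g=(1+xs)^{a-1}(1+yt)^{b-1}.
\]
Then $\varepsilon\geq0$, and the assumption $ax\leq a'$ says that $\delta\leq\varepsilon$. From
\[
(1+s)\partial_s\Phi=\left(a+\frac{\delta}{1+xs}\right)\Phi,\qquad
(1+t)\partial_t\Phi=\left(b-\frac{\delta}{1+yt}\right)\Phi,
\]
we obtain
\begin{equation}
R=\varepsilon(s-t)\Phi-\delta\left((s-t)+(y-x)st\right)g.\label{R1}
\end{equation}
As $\Phi=(1+xs+yt+xyst)g$, this can also be written as
\begin{equation}
R=(\varepsilon-\delta)(s-t)\Phi+\delta(x-y)s^2g+\delta\left(y(s+t)+xyst\right)(s-t)g.\label{R2}
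\end{equation}
Now $ax\leq a'\leq b'\leq by$, and hence
\[
(a-1)x=ax(1-1/a)\leq by(1-1/b)=(b-1)y.
\]
So Proposition \ref{cone}(II) applies to both $\Phi$ and $g$, and shows that $(s-t)\Phi$, $(s-t)g$, $stg$ and $s^2g$ lie in $\C_\ell$. If $\delta\leq0$, then $x\leq y$, and $R\in\C_\ell$ by \eqref{R1}. If $\delta>0$, then $x>y$, and $R\in\C_\ell$ by \eqref{R2} and Proposition \ref{cone}(I).

Next, abbreviate $D_m(\alpha,\beta)=[\Delta]_m^{\alpha,\beta}$. Apply $[\,\cdot\,]_m^{\alpha,\beta}$ to \eqref{pde}, writing $a'-i=(\alpha-i)+(a'-\alpha)$ and $b'-j=(\beta-j)+(b'-\beta)$. The result, valid for all $\alpha,\beta\geq0$, is
\begin{equation}
\begin{split}
mD_m(\alpha,\beta)={}&(\alpha+\beta-m+1)D_{m-1}(\alpha,\beta)+[R]_m^{\alpha,\beta}\\
&+(a'-\alpha)D_{m-1}(\alpha-1,\beta)+(b'-\beta)D_{m-1}(\alpha,\beta-1).
\end{split}\label{rec}
\end{equation}

We prove by induction on $m$ that $D_m(\alpha,\beta)\geq0$ whenever $0\leq\beta\leq\alpha\leq\ell$. For $m=0$ all these sums vanish, so let $m\geq1$.

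Suppose that $\beta>b'$. This happens only under (A), and then $\alpha\geq\beta\geq b$, so the sum includes all terms of $\Delta$ of degree $m$. By Maclaurin's inequality,
\begin{equation}
D_m(\alpha,\beta)=\binom Nm-S_m(\underbrace{x,\ldots,x}_{a},\underbrace{y,\ldots,y}_{b})\geq0.\label{mac}
\end{equation}

Suppose now that $\beta\leq b'$, and put $\gamma=\min\{\alpha,a'\}$. Under (B) we have $\gamma=\alpha$. Under (A) both $\Delta$ and $R$ have degree at most $a'$ in $s$. In either case, replacing the first upper index $\alpha$ by $\gamma$ changes none of the sums for $\Delta$ or $R$. In particular, $D_m(\alpha,\beta)=0$ if $m>\gamma+\beta$. For $m\leq\gamma+\beta$ we claim that
\begin{equation}
mD_m(\alpha,\beta)\geq(\gamma+\beta-m+1)D_{m-1}(\alpha,\beta)+[R]_m^{\alpha,\beta}.\label{key}
\end{equation}
To see this, use \eqref{rec} with $\gamma$ in place of $\alpha$; we must check that its second line is nonnegative. If $\gamma=a'$, that line equals $(b'-\beta)D_{m-1}(\alpha,\beta-1)\geq0$. If $\beta<\alpha<a'$, both of its terms are nonnegative by induction. If $\beta=\alpha<a'$, then $m-1<2\alpha$, and by \eqref{ie} the line equals
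\[
(a'-\alpha)\left(D_{m-1}(\alpha,\alpha)+D_{m-1}(\alpha-1,\alpha-1)\right)+(b'-a')D_{m-1}(\alpha,\alpha-1)\geq0.
\]
This proves \eqref{key}. Its right side is nonnegative, so the induction is complete and (I) holds.

For (II), let $x\neq y$ and let $(m,\alpha)$ be active. If $\alpha>b'$, then \eqref{mac} is strict, since $2\leq m\leq N$. If $\alpha\leq b'$, we start from
\[
D_2(\alpha,\alpha)=\binom N2-\frac{N^2-ax^2-by^2}{2}=\frac{a(x-1)^2+b(y-1)^2}{2}>0.
\]
Inequality \eqref{key} carries the positivity to all degrees up to $\gamma+\alpha$, and $m\leq\gamma+\alpha$.

In (III) we have $\delta=0<\varepsilon$ and $\ell\leq a<b$. So \eqref{key}, \eqref{R1} and Proposition \ref{cone}(III) give $mD_m(\ell,\ell)\geq\varepsilon[(s-t)\Phi]_m^{\ell,\ell}>0$.
\end{proof}

We now remove the restrictions on the weights. For $x,y\geq0$, let $\mu=(ax+by)/N$ and define
\begin{equation}
(x',y')=\begin{cases}(\mu,\mu),&\text{if }ax\leq a'\mu,\\ (ax/a',\,by/b'),&\text{if }ax>a'\mu.\end{cases}\label{rule}
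\end{equation}
In both cases $a'x'+b'y'=ax+by$. In the second case $x\geq x'>\mu>y'\geq y$. Hence $x'$ and $y'$ always lie between $x$ and $y$. Moreover, if $a<a'$ and $x\neq y$, then $x'$ lies strictly between $x$ and $y$.

\begin{proposition}\label{two}
For all $m$ and all $\alpha\leq\ell$,
\[
\left[(1+xs)^a(1+yt)^b\right]_m^{\alpha,\alpha}\leq\left[(1+x's)^{a'}(1+y't)^{b'}\right]_m^{\alpha,\alpha}.
\]
The inequality is strict if $a<a'$, the numbers $x,y$ are positive and distinct, and $(m,\alpha)$ is active.
\end{proposition}

\begin{proof}
The map \eqref{rule} is continuous, so we may assume that $x,y>0$. In the first case of \eqref{rule}, apply Proposition \ref{core} to $x/\mu$ and $y/\mu$, and multiply by $\mu^m$.

In the second case the two sides coincide if $a=a'$, so let $a<a'$. Take $\Phi,\Psi,\Delta$ as in Proposition \ref{core}, for the weights $x_0=a'/a>1$ and $y_0=b'/b<1$. The right side minus the left side is
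\[
[\Delta(x's,y't)]_m^{\alpha,\alpha}=\sum_i\omega_i\Delta_{i,m-i},\qquad\omega_i=(x')^i(y')^{m-i},
\]
where $i$ is restricted by $0\leq i\leq\alpha$ and $0\leq m-i\leq\alpha$. As $x'>y'$, the numbers $\omega_i$ increase with $i$.

Within this range the coefficients of $\Phi$ and $\Psi$ are nonnegative, and $\Delta_{i,j}>0$ forces $j\leq b'$. For $1\leq j\leq b'$, consecutive coefficients in the range satisfy
\begin{align*}
\Psi_{i+1,j-1}&=\Psi_{i,j}\cdot\frac{j}{i+1}\cdot\frac{(a'-i)_+}{b'-(j-1)},\\
\Phi_{i+1,j-1}&=\Phi_{i,j}\cdot\frac{j}{i+1}\cdot\frac{(a'-ix_0)_+}{b'-(j-1)y_0}.
\end{align*}
The second multiplier does not exceed the first. So once $\Delta_{i,m-i}$ is positive, it remains nonnegative for all larger $i$ in the range. Thus there is an integer $i_0$ such that $\Delta_{i,m-i}\leq0$ for $i<i_0$ and $\Delta_{i,m-i}\geq0$ for $i\geq i_0$. Consequently,
\[
\sum_i\omega_i\Delta_{i,m-i}\geq\omega_{i_0}[\Delta]_m^{\alpha,\alpha},
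\]
and both assertions follow from Proposition \ref{core}.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{t1}}]
Majorization is transitive, and permuting the class sizes only relabels the vertices. So it suffices to treat one transfer, say $\bn=(a,b,n_3,\ldots,n_k)$ and $\bn'=(a+1,b-1,n_3,\ldots,n_k)$ with $b\geq a+2$. Let $K=K_\T(\bn)$, and realize $K'=K_\T(\bn')$ by moving a vertex $v$ from $V_2$ to $V_1$.

If $a=0$, the move changes the pattern $(0,j,\sigma)$ of an edge containing $v$ to $(1,j-1,\sigma)\prec(0,j,\sigma)$. Hence $K\subseteq K'$, and we take $\bx'=\bx$.

Let $a\geq1$. By Lemma \ref{avg} we may assume that $\bx$ is constant on each class. Let $x$ and $y$ be its values on $V_1$ and $V_2$, and define $x',y'$ by \eqref{rule} with $a'=a+1$ and $b'=b-1$. Let $\bx'$ equal $x'$ on $V_1\cup\{v\}$, equal $y'$ on $V_2\setminus\{v\}$, and agree with $\bx$ elsewhere. This vector depends neither on $r$ nor on $\T$. By \eqref{dec} and Proposition \ref{two} under (A), we have $P_{K'}(\bx')\geq P_K(\bx)$.

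Finally, let $\varphi$ be convex, and let $\psi$ be an affine function agreeing with $\varphi$ at $x$ and $y$. Then
\begin{equation}
a'\varphi(x')+b'\varphi(y')\leq a'\psi(x')+b'\psi(y')=a\varphi(x)+b\varphi(y),\label{chord}
\end{equation}
and so $\bx'\prec\bx$.
\end{proof}

\subsection{Proof of Theorem \ref{t2}}

To analyze equality we need two facts about the graphs $K_\T(\bn)$. The second extends Propositions 11, 13 and 14 of \cite{KNY}, and borrows from them the idea of exchanging a zero entry with a positive one.

\begin{proposition}\label{pair}
Let $\T$ be an ideal of height at least $2$. If $K_\T(\bn)$ has an edge and $n_i\geq2$, then some edge has at least two vertices in $V_i$.
\end{proposition}

\begin{proof}
The patterns of the edges are the vectors $\tau\in\T$ with $\tau\leq\bn$ entrywise. Take such a $\tau$, and suppose that $\tau_i\leq1$. If $\tau_j\geq2$ for some $j$, replace $(\tau_i,\tau_j)$ by $(2,\tau_i+\tau_j-2)$; the new pattern is majorized by $\tau$. Otherwise all entries of $\tau$ are $0$ or $1$. In that case raise $\tau_i$ to $2$ and change $2-\tau_i$ other entries from $1$ to $0$; the new pattern is majorized by every pattern that has an entry greater than $1$. In both cases the new pattern lies in $\T$ and is at most $\bn$ entrywise.
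\end{proof}

\begin{proposition}\label{pos}
Let $\T$ be an ideal of height $h$, let $p\geq1$ with $(p,h)\neq(1,1)$, and suppose that $K=K_\T(\bn)$ has an edge. Then every eigenvector to $\lp(K)$ is constant on each class and is positive.
\end{proposition}

\begin{proof}
Suppose that an eigenvector $\bx$ is not constant on $V_i$. If $p>1$, averaging over $V_i$ strictly lowers the norm and does not lower $P_K(\bx)>0$, which is impossible. Let $p=1$, so that $h\geq2$. By Lemma \ref{avg} we may assume that $\bx$ is constant on all other classes. Delete the vertices of those classes on which $\bx$ vanishes. The remaining graph has an edge, so by Proposition \ref{pair} it has an edge with at least two vertices in $V_i$. By Lemma \ref{avg}, averaging over $V_i$ now strictly increases $P_K$, which is again impossible.

It remains to prove positivity. If no class has two vertices, then $K$ is a complete $r$-graph, and $\bx$ is constant by Maclaurin's inequality. Otherwise, suppose that $\bx$ has a zero entry. We can then choose nonempty classes $V_i$ and $V_j$, not both singletons, such that $\bx$ is positive on $V_i$ and zero on $V_j$. Exchange the entries of two vertices $u\in V_i$ and $v\in V_j$. An edge $e$ on which $\bx$ is positive misses $V_j$. If it contains $u$, then $(e\setminus\{u\})\cup\{v\}$ is an edge too, because its pattern is majorized by that of $e$. So the exchange does not decrease $P_K$, and yields an eigenvector that is nonconstant on $V_i$ or on $V_j$. This contradicts the first part.
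\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{t2}}]
If equality holds in \eqref{mono}, it holds at each step of a sequence of transfers leading from $\bn$ to a permutation of $\bn'$. So let $K,K',a,b,v$ be as in the proof of Theorem \ref{t1}, and assume that $\lp(K)=\lp(K')$. We shall show that $K=K'$.

If $K$ has no edges, neither has $K'$. Otherwise let $\bx$ be an eigenvector to $\lp(K)$. By Proposition \ref{pos} it is positive and constant on each class. Since $P_{K'}(\bx)\leq\lp(K')=P_K(\bx)$, it is enough to prove that $K\subseteq K'$. We know this for $a=0$, so let $a\geq1$, and define $x,y,x',y',\bx'$ as before. From
\[
\lp(K)=P_K(\bx)\leq P_{K'}(\bx')\leq\lp(K')\,|\bx'|_p^r\leq\lp(K')
\]
we see that $|\bx'|_p=1$ and $P_{K'}(\bx')=P_K(\bx)$. In view of \eqref{dec},
\begin{equation}
\text{Proposition \ref{two} gives equality for $(m_\sigma,\alpha_\sigma)$ whenever $c_\sigma>0$.}\label{eq}
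\end{equation}
Note that $c_\sigma>0$ whenever $(i,j,\sigma)$ is the pattern of an edge of $K$.

Assume first that $x\neq y$, so that $x'$ is strictly between $x$ and $y$. If $p>1$, then \eqref{chord} is strict for $\varphi(z)=|z|^p$, contrary to $|\bx'|_p=1$. If $p=1$, then $h\geq2$, and Proposition \ref{pair} provides an edge of $K$ with pattern $(i,j,\sigma)$, where $j\geq2$. As $i\leq\min\{\alpha_\sigma,a\}$ and $j\leq\min\{\alpha_\sigma,b\}$, the pair $(m_\sigma,\alpha_\sigma)$ is active. This contradicts \eqref{eq}.

Hence $x=y=x'=y'$. Suppose that some edge of $K$, with pattern $(i,j,\sigma)$, is not an edge of $K'$. Then it contains $v$, and $(i+1,j-1,\sigma)\notin\T$. So $i=\alpha_\sigma\leq a$ and $1\leq j\leq\alpha_\sigma$, which gives $\alpha_\sigma<m_\sigma\leq2\alpha_\sigma$. But
\[
(1+xs)^{a+1}(1+xt)^{b-1}-(1+xs)^a(1+xt)^b=x(s-t)(1+xs)^a(1+xt)^{b-1},
\]
and $a<b-1$, so Proposition \ref{cone}(III) contradicts \eqref{eq}. Therefore $K\subseteq K'$, as required.
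\end{proof}

\subsection{Proof of Theorem \ref{t3}}

\begin{proof}
The graph $G$ is a spanning subgraph of some $K=K_\T(\bn)$, and $\bn$ majorizes the vector of class sizes of $B_\T(n)$. Thus
\[
\lp(G)\leq\lp(K)\leq\lp(B_\T(n)).
\]
Suppose that equality holds throughout. Theorem \ref{t2} gives $K\cong B_\T(n)$. If $K$ has no edges, then $G=K$. Otherwise, an eigenvector $\bx$ to $\lp(G)$ is also an eigenvector to $\lp(K)$, so it is positive by Proposition \ref{pos}. Now $P_G(\bx)=P_K(\bx)$ forces $G=K$.
\end{proof}

\subsection{Proof of Theorem \ref{t4}}

Here the class sizes are allowed to be real. Write
\[
F_0=\sum_{\tau\in\T}\ \prod_{j=1}^k\binom{n/k}{\tau_j}.
\]

\begin{proposition}\label{real}
Let $\T$ be an ideal of height $h$. If $a_j\geq h$ and $w_j\geq0$ are real numbers with $\sum a_j=\sum a_jw_j=n$, then $F(\ba,\bw)\leq F_0$.
\end{proposition}

\begin{proof}
The admissible pairs $(\ba,\bw)$ form a compact set. Put $A_j=a_jw_j$, and among the maximizers of $F$ choose one with the least value of $\sum(a_j^2+A_j^2)$. Suppose that two of the pairs $(a_j,A_j)$ differ. By symmetry, let them be the first two, with $a_1\leq a_2$.

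Apply \eqref{dec} and Proposition \ref{two} under (B), with $\ell=h$, $(a,b)=(a_1,a_2)$ and $a'=b'=(a_1+a_2)/2$. This makes the two sizes equal, preserves $A_1+A_2$, and does not decrease $F$. Now put the class with the smaller weight first, and apply the proposition again, with $a=a'=b'=b$. The first case of \eqref{rule} occurs, so the two weights become equal as well.

Altogether we have replaced $(a_1,A_1)$ and $(a_2,A_2)$ by their average without decreasing $F$. This lowers $\sum(a_j^2+A_j^2)$, a contradiction. Hence the chosen maximizer has $a_j=n/k$ and $w_j=1$ for all $j$, and the maximum is $F_0$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{t4}}]
By Theorem \ref{t3} it suffices to consider $G=B_\T(n)=K_\T(\bn)$. Every class has at least $h$ vertices, so $G$ has an edge. Let $\bx$ be an eigenvector to $\lp(G)$. By Proposition \ref{pos}, the vector $n\bx/|\bx|_1$ has a constant value $w_j>0$ on each $V_j$. Proposition \ref{real} and the Power Mean inequality $|\bx|_1\leq n^{1-1/p}$ give
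\begin{equation}
\lp(G)=r!\,F(\bn,\bw)\left(|\bx|_1/n\right)^r\leq r!\,F_0\,n^{-r/p}.\label{fin}
\end{equation}
If $k\mid n$, then $G$ has exactly $F_0$ edges, and the constant vector shows that equality holds.

Let $k\nmid n$, say $n_1=q$ and $n_2=q+1$. If $p>1$ and $w_1\neq w_2$, then the Power Mean inequality is strict, and so is \eqref{fin}. Otherwise $w_1=w_2$ or $h\geq2$. Since $h<r$, there is a pattern $(h,j,\sigma)\in\T$ with $j\geq1$. For this $\sigma$ we have
\[
c_\sigma>0,\qquad\alpha_\sigma=h,\qquad h<m_\sigma\leq2h.
\]
Replace the first two class sizes by $a'=b'=q+1/2$, and change their weights according to \eqref{rule}. By Proposition \ref{two} under (B), with $\ell=h$, no term of \eqref{dec} decreases. Moreover, the term of $\sigma$ increases strictly. For $w_1=w_2$ this is Proposition \ref{core}(III), after scaling. For $w_1\neq w_2$ we have $h\geq2$, so $(m_\sigma,h)$ is active and Proposition \ref{two} applies.

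The new value of $F$ is at most $F_0$ by Proposition \ref{real}. Hence $F(\bn,\bw)<F_0$, and \eqref{fin} is strict.
\end{proof}

\end{document}
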